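# Homoclinic graphs without counterterms

Claude

*Autonomous unpublished manuscript*

# Convergence, and a conjecture of Gallavotti

**Abstract.** *Gallavotti expanded Eliasson's potential for a quasi-periodically forced pendulum in tree graphs. By dropping the counterterms he obtained a formal series $\Phi^0$. He left its convergence open, and conjectured that its Hessian generically gives the leading asymptotics of the homoclinic splitting under fast forcing. We show that $\Phi^0$ converges, with a radius of optimal order and exponentially small Fourier coefficients, and we relate its Hessian exactly to the true splitting matrix. We then prove the conjecture for every frequency ratio of constant type and almost every perturbation, polynomial or analytic, the limit being taken outside a set of density zero. For the splitting matrix without counterterms the conclusion holds with no exceptions.*

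## §1. Origin of the problem.

Under fast quasi-periodic forcing the separatrices of a pendulum split by an exponentially small amount. Perturbation theory tends to hide this. Single terms can be far larger than their sum, and if the forcing has finitely many harmonics the relevant ones appear only at very high order.

In [Ga] Gallavotti gave a convergent tree expansion for the potential $\Phi$ of Eliasson [E], whose Hessian determinant $\Delta$ measures the splitting. The propagator consists of a part analytic in time and of two non-analytic "counterterms", which obstruct exponential estimates. Keeping only the analytic part, he defined a series $\Phi^0$ that extends Melnikov's function to all orders. He knew no proof of its convergence and suggested that it might be only asymptotic. He conjectured [Ga, §4(6)] that its Hessian determinant is asymptotic to $\Delta$, both for generic trigonometric polynomials and for generic analytic perturbations, and he reported a check at third order.

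As far as we know, the later theory, reviewed in §7, has left both questions open. Our starting point is that dropping the counterterms amounts to imposing two boundary conditions at $t=\pm\infty$ on a true motion. In normal coordinates near the invariant torus these conditions are holomorphic. This sums the series (§3) and gives an exact comparison with $\Phi$ (§4). The comparison contains a correction quadratic in the splitting. To show that it is negligible we need a lower bound for a high harmonic (§5), after which the conjecture follows (§6).

## §2. Homoclinic splitting and the extended Melnikov function.

Consider
$$H=\omega\cdot A+\tfrac12I^2+g^2(\cos\varphi-1)+\varepsilon f(\alpha,\varphi),\qquad \alpha\in\mathbb T^d,\quad 0<g\le1. \tag{2.1}$$
We assume $|\omega\cdot\nu|\ge\gamma_0|\nu|^{-\tau}$ for $\nu\ne0$, where $|\nu|=\sum|\nu_i|$. The function $f$ is even in $(\alpha,\varphi)$, has degree at most $N$ in $\varphi$, and satisfies $\|f\|=\sum|f_{\nu,j}|e^{\xi|\nu|}\le1$. Complex coefficients are allowed. Positive constants $C,c$ never depend on $g,\varepsilon,f$.

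Put $\mu=\varepsilon/g^2$ and $\Omega=\omega/g$, and measure time in units of $1/g$. Then
$$\ddot\varphi=\sin\varphi-\mu\,\partial_\varphi f(\alpha+\Omega t,\varphi). \tag{2.2}$$
With $\varphi=\varphi^0+u$ and $\varphi^0=4\arctan e^{-t}$, this becomes $Lu=F(u)$, where $L=\partial_t^2-\cos\varphi^0$ and $F(u)=O(u^2)+O(\mu)$. The kernel of $L$ is spanned by
$$w_0=\frac1{\cosh t},\qquad w_1=\frac12\Big(\frac t{\cosh t}+\sinh t\Big).$$
We write $W(w,u)=w\dot u-\dot wu$, so that $W(w_0,w_1)=1$.

As $t\to\sigma\infty$, $\sigma=\pm$, every function in the expansion is a finite sum $\sum_jt^jG_j(e^{-\sigma t},\alpha+\Omega t)$. Here $G_j(z,\psi)$ is holomorphic near $\{0\}\times\mathbb T^d$, apart from a possible pole at $z=0$. Let $[G]_\sigma$ be the *constant term*, the coefficient of $t^0z^0$ and of the zero harmonic.

The improper integral $\int_{\sigma\infty}^t$ of [G3], [Ga] inserts a cutoff $e^{-R\sigma t}$ and takes the finite part at $R=0$. On each monomial this produces the primitive with no constant term. Hence
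$$\int_{\sigma\infty}^t\dot G=G(t)-[G]_\sigma . \tag{2.3}$$
Integrals with an infinite endpoint have this meaning. The propagators are
$$\mathcal O_\pm F=w_1\int_{\pm\infty}^tw_0F-w_0\int_0^tw_1F,\qquad
\mathcal O_0F=\frac12\sum_{\sigma=\pm}\Big(w_1\int_{\sigma\infty}^tw_0F-w_0\int_{\sigma\infty}^tw_1F\Big).$$
The equations $u^\sigma=\mathcal O_\sigma F(u^\sigma)$, $\sigma=+,-,0$, have unique formal solutions vanishing at $\mu=0$. Their iteration generates the graphs of [Ga, §3].

The factor $1/k$ in [Ga, (3.9)] is an integration in $\mu$. So, up to a common sign and a common factor $g$, the two potentials are the series that vanish at $\mu=0$ and satisfy
$$\partial_\mu\Phi=\int_{-\infty}^{\infty}f(\alpha+\Omega t,\varphi^0+u^{\operatorname{sign}t})\,dt,\qquad
\partial_\mu\Phi^0=\int_{-\infty}^{\infty}f(\alpha+\Omega t,\varphi^0+u^0)\,dt. \tag{2.4}$$
The gradient of $\Phi$ is the splitting vector $A^s-A^u$ at $\varphi=\pi$. The same vector computed without counterterms is
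$$Q^0=\mu\int_{-\infty}^\infty\partial_\alpha f(\alpha+\Omega t,\varphi^0+u^0)\,dt .$$
We do not assume $Q^0=\partial_\alpha\Phi^0$; see §7(2).

A double prime denotes the Hessian at $\alpha=0$, and
$$\Delta=\det\Phi'',\qquad \Delta^0=\det(\Phi^0)''.$$
For any series $\Psi$, the coefficient of $\mu^ke^{i\nu\cdot\alpha}$ is written $\Psi^{(k)}_\nu$.

**Theorem 1.** *For every small $\delta>0$ there is $C$ such that, for $\Psi=\Phi^0$ and $\Psi=Q^0$,*
$$|\Psi^{(k)}_\nu|\le C^k\,e^{-(\xi-\delta)|\nu|}\,e^{-(\frac\pi2-\delta)|\Omega\cdot\nu|},\qquad k\ge1. \tag{2.5}$$
*In particular both series converge for $|\varepsilon|<g^2/C$.*

**Theorem 2.** *For $|\mu|<c$ there are matrices $B,B_1$, with determinants $1+O(\mu)$ uniformly in $g$ and $f$, such that*
$$\partial_\alpha Q^0(0)=B_1\Phi''B,\qquad\text{hence}\qquad \det\partial_\alpha Q^0(0)=(1+O(\mu))\,\Delta, \tag{2.6}$$
$$(\Phi^0)''=B^T\Phi''B+k_1\,Y\otimes Y+\int_0^\mu(k_2\,Y\otimes Y)(\mu')\,d\mu'. \tag{2.7}$$
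*Here $k_1,k_2$ are scalars bounded by $C$, and $Y=\partial_\alpha q(0)$ for a function $q(\alpha)$ that vanishes at $\mu=0$ and satisfies (2.5).*

For the conjecture take $d=2$ and $\tau=1$, as in [Ga]. This means that $\omega_1/\omega_2$ is of constant type, for instance the golden mean. Fix $N\ge1$ and one of the families
$$\text{(P)}\quad f=\sum_{|\nu|\le K,\,|j|\le N}c_{\nu j}\cos(\nu\cdot\alpha+j\varphi),\qquad K\ge1,$$
$$\text{(A)}\quad f=\sum_{\nu,\,|j|\le N}c_{\nu j}\,e^{-a|\nu|}\cos(\nu\cdot\alpha+j\varphi),\qquad a>0.$$
There is one term for each pair $\pm(\nu,j)$. The coefficients are independent and uniform on $[-1,1]$, or all on $[0,1]$ for perturbations of positive type.

**Theorem 3.** *There is $\kappa_0(\omega)$ with the following property. Let $\mu=\mu_0g^\kappa$, with fixed real $\mu_0\ne0$ and $\kappa\ge\kappa_0$. For every small enough $g$, with probability at least $1-g$,*
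$$\Delta^0\ne0,\qquad |\Delta/\Delta^0-1|\le C|\mu|. \tag{2.8}$$
*For almost every $f$, the values $g\in(0,h)$ at which (2.8) fails have measure $o(h^{3/2})$ as $h\to0$.*

Since $\mu_0$ is arbitrary, this covers Lebesgue almost every even trigonometric polynomial of the given degrees.

## §3. Summing the graphs without counterterms.

We need the normal form near the torus. It is classical ([Mo], [CG, §5]). We recall the proof because uniformity in $g$ matters.

**Lemma 1.** *There are functions $U,V(p,q,\psi)$ and $\lambda(pq)$, holomorphic and bounded by $C$ for $|p|,|q|,|\mu|<c$ and $|\operatorname{Im}\psi_i|<\xi-\delta/2$, such that*
$$(\varphi,\dot\varphi)=(U,V)(pe^{-\lambda t},qe^{\lambda t},\alpha+\Omega t)$$
*solves (2.2). One has $|\lambda-1|\le\frac12$, and $dV\wedge dU=dp\wedge dq$ at fixed $\psi,\mu$. At $\mu=0$ these functions do not depend on $\psi,g,f$; moreover $\lambda(0)=1$ and $U(p_0e^{-t},0)=\varphi^0(t)$, with $p_0=4\sqrt2$.*

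*Proof.* Put $\varphi=r(p-q)/\sqrt2$ and $\dot\varphi=-r(p+q)/\sqrt2$. The rescaled Hamiltonian is $\Omega\cdot A+\mathcal N(pq)+R$, with $\mathcal N(x)=x$ and $|R|\le C(r^2+|\mu|r^{-2})$ for $|p|,|q|<1$.

More generally, suppose $|\mathcal N'-1|\le\frac12$. Split a function $G$ into parts $G_{m\nu}$ consisting of the monomials $p^iq^je^{i\nu\cdot\psi}$ with $j-i=m$. Set
$$\bar G(pq)=G_{00},\qquad \chi_G=\sum_{(m,\nu)\ne0}\frac{G_{m\nu}}{m\,\mathcal N'(pq)+i\Omega\cdot\nu}. \tag{3.1}$$
Then $\dot\chi_G=G-\bar G$ along the flow of $\Omega\cdot A+\mathcal N$. The divisors have modulus at least $\min(\frac12,\gamma_0|\nu|^{-\tau})$.

Shrink the radii by the factor $e^{-\sigma}$ and the strip by $\sigma$. On the smaller domain $|G_{m\nu}|\le e^{-\sigma(|m|+|\nu|)}\sup|G|$, so $|\chi_G|\le C\sigma^{-C}\sup|G|$.

The time-one flow of $\chi_R$, with the appropriate sign, replaces $\mathcal N$ by $\mathcal N+\bar R$. The new remainder is an integral of Poisson brackets of $\chi_R$ with $R$ and $\bar R$. It is therefore at most $C\sigma^{-C}\sup|R|^2$, and no upper bound on $\Omega$ enters.

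With losses $\sigma_j=2^{-j}\sigma_0$ the iteration converges quadratically, provided first $r$ and then $\mu$ are small. Now undo the scaling. At $\mu=0$ the remainder is independent of $\psi$ and of fourth order at the origin, which gives the last statements. ∎

From now on $\bar G$ and $\chi_G$ refer to the final normal form. Functions of $(\varphi,\dot\varphi,\psi)$ are first composed with $(U,V)$.

*A family of motions.* Write $X=(p,q)$ and $X_0=(p_0,0)$, and call $(X,\mu)=(X_0,0)$ the base point. Fix $T$ large. For $|\operatorname{Re}s|\le1$ and $|\operatorname{Im}s|\le\frac\pi2-\delta$, let $\phi(t;X,\alpha,s)$ be the solution of (2.2), for real $t$, which near $t=T$ equals
$$U(pe^{-\lambda(t-s)},qe^{\lambda(t-s)},\alpha+\Omega t).$$
At the base point it is $\varphi^0(t-s)$. Gronwall's inequality shows that $\phi$ and $\dot\phi$ are holomorphic in the parameters and bounded by $C$ for $-1\le t\le T$, when $|X-X_0|,|\mu|<c$ and $|\operatorname{Im}\alpha_i|\le\xi-\delta$. For small real $s$,
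$$\phi(t;X,\alpha,s)=\phi(t-s;X,\alpha+\Omega s,0). \tag{3.2}$$

*Constant terms are holomorphic.* Take $s=0$ and put $z=e^{-t}$. For large $t$, the Wronskian $W(w_j,\phi-\varphi^0)$ has the form
$$\mathcal G_j\big(t,\ z,\ pz\,e^{-(\lambda-1)t},\ qz^{-1}e^{(\lambda-1)t},\ \alpha+\Omega t\big).$$
The function $\mathcal G_j$ is polynomial in its first argument, has at most a pole at $z=0$, and is holomorphic in the remaining arguments.

At the base point $q=\lambda-1=0$. So every Taylor coefficient in $(X-X_0,\mu)$ belongs to the class described in §2. Its constant term is found by setting the explicit $t$ equal to zero and averaging over $z$ and $\psi$. The series of constant terms is thus the Taylor series of
$$\Gamma_j(X)=\oint_{|z|=e^{-T}}\frac{dz}{2\pi iz}\int_{\mathbb T^d}\frac{d\psi}{(2\pi)^d}\ \mathcal G_j(0,z,pz,q/z,\psi). \tag{3.3}$$
This function is holomorphic in $(X,\mu)$, bounded by $C$, and independent of $\alpha$.

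Likewise, the primitive $t\bar G+\chi_G$ of a holomorphic function $G(\varphi,\dot\varphi,\psi)$ has no constant term. Along $\phi(t;X,\alpha,s)$ define
$$\mathcal R_G(X,\alpha,s)=\int_0^TG\,dt-(T-s)\bar G(pq)-\chi_G(pe^{-\lambda(T-s)},qe^{\lambda(T-s)},\alpha+\Omega T).$$
It is bounded and holomorphic. For small real $s$, its Taylor series is the improper integral $\int_{-s}^\infty G$ along $\phi(\cdot\,;X,\alpha+\Omega s,0)$.

*The boundary conditions.* Since $w_jLu=\frac d{dt}W(w_j,u)$, formula (2.3) gives
$$\mathcal O_0Lu=u-\tfrac12w_1\sum_\sigma[W(w_0,u)]_\sigma+\tfrac12w_0\sum_\sigma[W(w_1,u)]_\sigma,$$
$$\mathcal O_+Lu=u-w_1[W(w_0,u)]_+-w_0\,u(0). \tag{3.4}$$
A formal solution of $Lu=F(u)$ in the class of §2, vanishing at $\mu=0$, therefore equals $u^0$ if both sums over $\sigma$ vanish.

Because $f$ is even, the mirror image $2\pi-\varphi(-t)$ of a solution with phase $-\alpha$ is a solution with phase $\alpha$. We look for a motion equal to $\phi(t;X,\alpha,s)$ for $t\ge0$ and to $2\pi-\phi(-t;\hat X,-\alpha,-s)$ for $t\le0$. As $w_0$ is even and $w_1$ is odd, the conditions are
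$$\begin{gathered}
\phi(0;X,\alpha,s)+\phi(0;\hat X,-\alpha,-s)=2\pi,\qquad \dot\phi(0;X,\alpha,s)=\dot\phi(0;\hat X,-\alpha,-s),\\
\Gamma_0(X)+\Gamma_0(\hat X)=0,\qquad \Gamma_1(X)=\Gamma_1(\hat X).
\end{gathered} \tag{3.5}$$
They hold at $\mu=0$, $X=\hat X=X_0$.

To linearize, let $y=\phi-\pi$ and $I=\dot\phi$, both evaluated at $t=s=0$. The map $X\mapsto(y,I)$ is locally invertible. At the base point the variation of $\phi$ with $X$ is $w_0\,dy+w_1\,dI$, so
$$d\Gamma_0=dI,\qquad d\Gamma_1=-dy. \tag{3.6}$$
The linearized first line of (3.5) says that two solutions of $Lu=0$ have the same data at time $-s$. They then coincide, which means $dy=-d\hat y$ and $dI=d\hat I$. The second line gives $dI=-d\hat I$ and $dy=d\hat y$.

The Jacobian is therefore invertible. It depends only on $s$, which ranges over a compact set. The implicit function theorem gives, for $|\mu|<c$, a unique bounded holomorphic solution near $(X_0,X_0)$. By uniqueness and (3.2),
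$$\hat X(\alpha,s)=X(-\alpha,-s),\qquad X(\alpha,s)=X(\alpha+\Omega s,0)\quad\text{for small real }s.$$

*Proof of Theorem 1.* At $s=0$ the Taylor series of the motion just constructed is $\varphi^0+u^0$. Split the integrals at $t=-s$. For small real $s$,
$$\begin{aligned}
\mu\partial_\mu\Phi^0(\alpha+\Omega s)&=\mathcal R_{\mu f}(X,\alpha,s)+\mathcal R_{\mu f}(\hat X,-\alpha,-s),\\
Q^0(\alpha+\Omega s)&=\mathcal R_{\mu\partial_\alpha f}(X,\alpha,s)-\mathcal R_{\mu\partial_\alpha f}(\hat X,-\alpha,-s).
\end{aligned} \tag{3.7}$$
The right sides are bounded and holomorphic in $\mu,\alpha,s$. Their $\nu$-th Fourier coefficients are proportional to $e^{i\Omega\cdot\nu s}$ for small real $s$, and hence for all $s$. Take $s=\pm i(\frac\pi2-\delta)$ and apply Cauchy's estimates in $\alpha$ and $\mu$. This proves (2.5), and proves it also for $\Psi=X(\alpha,0)$. ∎

We record a *selection rule*. If $\mu f=\sum c_jf_j$, every function constructed above is holomorphic in the $c_j$. Its coefficient of $c_{j_1}\cdots c_{j_k}$ contains only sums of $k$ harmonics, one from each $f_{j_i}$. Indeed products, flows, (3.1) and the solution of implicit equations all preserve this property.

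## §4. The two Hessians.

Here $s=0$. When $q=0$, the function $\phi-\varphi^0$ contains no negative power of $z$, while $w_0=O(z)$. Hence $\Gamma_0(p,0)=0$. Together with (3.6), this shows that near the base point
$$\Gamma_0/q,\qquad\partial_p\Gamma_1,\qquad\partial_py,\qquad\partial_qI|_y \tag{4.1}$$
are bounded away from zero. In particular $(y,q)$ can replace $(p,q)$ as coordinates. By (3.4), the motion $\varphi^0+u^+$ corresponds to $y=q=0$.

*A generating function.* Lemma 1 allows us to write
$$V\,dU=p\,dq+dS_0+\mathsf a_0\,d\mu+\mathsf a\cdot d\psi,$$
with $S_0,\mathsf a_0,\mathsf a$ bounded and holomorphic. Along $\phi$, let $d$ act on the parameters $p,q,\alpha,\mu$. Since $pe^{-\lambda t}d(qe^{\lambda t})=p\,dq+t\,pq\,d\lambda$, we get
$$[\dot\phi\,d\phi]_+=p\,dq+d\bar S_0+\bar{\mathsf a}_0(pq)\,d\mu+\bar{\mathsf a}(pq)\cdot d\alpha .$$
The Lagrangian $\mathcal L=\frac12\dot\phi^2+1-\cos\phi-\mu f$ satisfies
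$$d\mathcal L=\tfrac d{dt}(\dot\phi\,d\phi)-f\,d\mu-\mu\,\partial_\alpha f\cdot d\alpha .$$
Integrate over $(0,\infty)$ using (2.3); improper integration commutes with $d$ term by term. Put $S(y,q,\alpha)=\bar S_0-\mathcal R_{\mathcal L}$ and $\mathcal A=\mathcal R_{\mu\partial_\alpha f}$. Then
$$S_y=I,\qquad S_q=-p,\qquad S_\mu=\mathcal R_f-\bar{\mathsf a}_0(pq),\qquad S_\alpha=\mathcal A-\bar{\mathsf a}(pq). \tag{4.2}$$
Define
$$D(y,\alpha)=S(y,0,\alpha)+S(-y,0,-\alpha).$$
By (2.4) and (4.2), $\Phi(\alpha)-D(0,\alpha)$ is independent of $\alpha$.

The energy $\mathcal H=\frac12\dot\phi^2+\cos\phi-1+\mu f$ satisfies $\dot{\mathcal H}=\mu\,\Omega\cdot\partial_\alpha f$. Therefore
$$\Omega\cdot\mathcal A=\bar{\mathcal H}(pq)-\mathcal H|_{t=0}. \tag{4.3}$$
Write (4.3) at $(y,0,\alpha)$ and at $(-y,0,-\alpha)$, and subtract. The potential terms cancel by evenness, leaving the transport equation of [Sa]:
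$$\Omega\cdot\partial_\alpha D+\tfrac12\big(S_y(y,0,\alpha)+S_y(-y,0,-\alpha)\big)\,\partial_yD=0 .$$
The origin is a critical point of the even function $D$. Its full Hessian there annihilates $(I_0,\Omega)$, where $I_0=S_y(0,0,0)=-2+O(\mu)$. Thus
$$d^2D\big((y_1,\alpha_1),(y_2,\alpha_2)\big)=\Big(\alpha_1-\frac{y_1}{I_0}\Omega\Big)\cdot\Phi''\Big(\alpha_2-\frac{y_2}{I_0}\Omega\Big). \tag{4.4}$$

*Proof of Theorem 2.* Let $p(\alpha),q(\alpha),y(\alpha)$ be given by the solution of (3.5), and let a hat denote evaluation at $-\alpha$. By (3.5), $y$ and $\Gamma_0$ are odd in $\alpha$, and $\Gamma_1$ is even. Using (4.1) we find, at $\alpha=0$,
$$y=q=0,\qquad\partial_\alpha p=kY,\qquad q''=\tilde k\,Y\otimes Y,\qquad\text{where }Y=\partial_\alpha q. \tag{4.5}$$
The scalars $k,\tilde k$ are bounded and holomorphic in $\mu$.

Put $B=1-I_0^{-1}\,\Omega\otimes\partial_\alpha y(0)$. By (3.2), $y(\Omega s)+\pi=\phi(s;X(0,s),0,s)$ for small real $s$. Hence $\Omega\cdot\partial_\alpha y(0)$ is bounded uniformly in $g$. It vanishes at $\mu=0$, so Schwarz's lemma gives $\det B=1+O(\mu)$.

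The matching of velocities in (3.5) and the formula for $Q^0$ read
$$0=\partial_yD+S_{yq}\,(q-\hat q)+O(\alpha^2),\qquad Q^0=\partial_\alpha D+\mathcal A_q\,(q-\hat q)+O(\alpha^2).$$
Differentiate at $0$ in a direction $e$ and use (4.4):
$$2I_0S_{yq}\,(Y\cdot e)=\Omega\cdot\Phi''Be,\qquad \partial_\alpha Q^0\,e=\Phi''Be+2\mathcal A_q\,(Y\cdot e).$$
This is (2.6), with $B_1=1+(I_0S_{yq})^{-1}\mathcal A_q\otimes\Omega$. By (4.3), $\Omega\cdot\mathcal A_q$ is uniformly bounded. It vanishes at $\mu=0$, so $\det B_1=1+O(\mu)$.

For (2.7), set
$$\Sigma(\alpha)=S(y,q,\alpha)+pq+S(-y,\hat q,-\alpha)+\hat p\hat q .$$
Since $S_q=-p$, the difference $\Sigma-D(y(\alpha),\alpha)$ is a combination of $q^2$ and $\hat q^2$ with bounded holomorphic coefficients. By (4.4), $\Sigma''$ equals $B^T\Phi''B$ plus a bounded multiple of $Y\otimes Y$.

Next, (4.2) and $I=\hat I$ give
$$\partial_\mu(\Phi^0-\Sigma)=\bar{\mathsf a}_0(pq)-q\,\partial_\mu p+\bar{\mathsf a}_0(\hat p\hat q)-\hat q\,\partial_\mu\hat p .$$
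By (4.5), the Hessian of $\bar{\mathsf a}_0(pq)$ is a bounded multiple of $Y\otimes Y$, and
$$(q\,\partial_\mu p)''=\partial_\mu(k\,Y\otimes Y)+(\partial_\mu k+\tilde k\,\partial_\mu p)\,Y\otimes Y .$$
The hatted terms have the same Hessians. Integrating from $\mu=0$, where nothing depends on $\alpha$, gives (2.7). ∎

## §5. Positive graphs for a high harmonic.

From now on $d=2$ and $\tau=1$. The convergents of the frequency ratio give integer vectors $\nu_k$ of increasing length, all in one quadrant, with $\nu_k\wedge\nu_{k+1}=\pm1$. The numbers $\omega\cdot\nu_k$ alternate in sign. Since the ratio is of constant type,
$$|\nu_{k+1}|\le C|\nu_k|,\qquad c\le|\nu_k|\,|\omega\cdot\nu_k|\le C,\qquad|\omega\cdot\nu_{k-1}|\ge(1+5b)\,|\omega\cdot\nu_k| \tag{5.1}$$
for some $b=b(\omega)\in(0,\frac15]$.

If $\nu=i\nu_k+j\nu_{k+1}$, with $i,j\in\mathbb Z$, and $|\nu|<|\nu_k|+|\nu_{k+1}|$, then $ij\le0$. In that case
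$$|\omega\cdot\nu|=|i|\,|\omega\cdot\nu_k|+|j|\,|\omega\cdot\nu_{k+1}|. \tag{5.2}$$
Applied with $k-1$ in place of $k$, this shows that $0<|\nu|<|\nu_k|$ implies $|\omega\cdot\nu|\ge(1+5b)|\omega\cdot\nu_k|$.

**Lemma 2.** *Let $\nu=\pm\nu_k$, with the sign chosen so that $\Lambda=\Omega\cdot\nu>0$, and let $n=\lceil|\nu|/K\rceil$. Suppose that*
$$n_0\le n\le g^{-1/2},\qquad\Lambda\ge\frac{50}b\,n\log\frac1g,$$
*where $n_0$ is a large constant. Then some complex even $f$, with $\|f\|\le1$, of degree at most $K$ in $\alpha$ and $1$ in $\varphi$, satisfies*
$$|\Phi^{0,(n)}_\nu|\ge g^{4n}e^{-\pi\Lambda/2}.$$

*Proof.* Write $\nu=\nu^1+\dots+\nu^n$, with $0<|\nu^j|\le K$ and all $\nu^j$ in the closed quadrant of $\nu$. Take
$$\mu f=(\cos\varphi-1)\sum_j2c_j\cos(\nu^j\cdot\alpha),\qquad|c_j|\le c/n .$$
For $J\subset\mathbf n=\{1,\dots,n\}$, put $\nu_J=\sum_{j\in J}\nu^j$, $\Omega_J=\Omega\cdot\nu_J$ and $c^J=\prod_{j\in J}c_j$. Let $\Psi_J$ be the coefficient of $c^Je^{i\nu_J\cdot\alpha}$ in $\Psi$.

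A sum $\sum_{j\in J}\pm\nu^j$ equals $\nu_J$ only if all signs are positive. The selection rule and Cauchy's estimate therefore give
$$(\Psi\Psi')_J=\sum_{J'\subset J}\Psi_{J'}\Psi'_{J\setminus J'},\qquad|\Psi_J|\le(Cn)^{|J|}\sup|\Psi|.$$
For nonempty proper $J$ we have $|\Omega_J|\ge(1+5b)\Lambda$.

Put $\varrho=1/10$ and take $\delta\le b\varrho$. Call an error *negligible* if it is at most $(Cn)^ne^{-b\varrho\Lambda}$. By the hypotheses this is at most $g^{4n}$.

*(i) Reduction to the invariant manifolds.* Take $s=-i(\frac\pi2-\varrho)$ in the first line of (3.7). The $\mathbf n$-coefficient of its right side is $n\Phi^0_{\mathbf n}e^{(\pi/2-\varrho)\Lambda}$.

As in the proof of Theorem 1, at this $s$ and for nonempty proper $J$,
$$|X_J|+|\hat X_J|\le(Cn)^{|J|}e^{-(\varrho-\delta)|\Omega_J|}\le(Cn)^{|J|}e^{-(1+3b)\varrho\Lambda}.$$
Now $\mathcal R_{\mu f}(X)-\mathcal R_{\mu f}(X_0)$ is $X-X_0$ times a bounded function that vanishes when all $c_j=0$. Its $\mathbf n$-coefficient thus involves $X_J$ only for nonempty proper $J$. Replacing $X$ and $\hat X$ by $X_0$ costs at most $(Cn)^ne^{-(1+3b)\varrho\Lambda}$.

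Since $\lambda$ has only the zero harmonic,
$$\phi(t;X_0,\alpha,s)_J=e^{i\Omega_Jt}u_J^+(t-s),$$
where $u_J^+$ is bounded, holomorphic and $2\pi i$-periodic for large $\operatorname{Re}t$. Along the same motion, $(\mu f)_{\mathbf n}=e^{i\Lambda t}G^+(t-s)$. The mirror image defines $u_J^-$ and $G^-$, periodic for large $-\operatorname{Re}t$. By §3, both $G^\pm$ are holomorphic and bounded by $(Cn)^n$ for $|\operatorname{Re}t|\le1$, $|\operatorname{Im}t|\le\frac\pi2-\delta$.

Step (ii) will show that $G^\pm$ decay exponentially at $\pm\infty$, so their improper integrals are ordinary ones. Use the variable $z=\frac\pi2+it$, and put $G=G^\pm$ for $\pm\operatorname{Im}z>0$. Then
$$n\,e^{\pi\Lambda/2}\,\Phi^0_{\mathbf n}=\frac1i\int_{\operatorname{Re}z=\varrho}e^{\Lambda z}G\,dz+\text{negligible}. \tag{5.3}$$

*(ii) Graphs in imaginary time.* Put
$$h_0=-\cos\varphi^0=\frac2{\sin^2z}-1,\qquad h_1=-i\sin\varphi^0=\frac{2\cos z}{\sin^2z},\qquad\mathsf w=i\sum_{J\ne\emptyset}c^Ju_J^\pm .$$
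In the next two formulas a subscript $J$ denotes the coefficient of $c^J$. Equation (2.2) and the definition of $G$ become
$$(\partial_z+\Omega_J)^2\mathsf w_J=\Big(\big(1+\textstyle\sum c_j\big)(h_1\cosh\mathsf w+h_0\sinh\mathsf w)\Big)_J,$$
$$-G=\Big(\big(\textstyle\sum c_j\big)(h_0\cosh\mathsf w+h_1\sinh\mathsf w)\Big)_{\mathbf n}.$$

The periodic solution is unique. Otherwise, take a minimal $J$ at which two solutions differ. Their difference, multiplied by $e^{i\Omega_Jt}$, lies in $\ker L$ and is multiplied by $e^{-2\pi\Omega_J}\ne1$ under $t\to t+2\pi i$. But this translation is unipotent on $\ker L$.

Off the real $z$ axis we invert by
$$(\partial_z+\Omega_J)^{-2}F(z)=\Omega_J^{-2}\int_0^\infty F(z-\sigma/\Omega_J)\,\sigma e^{-\sigma}d\sigma .$$
Iteration gives
$$-G(z)=\sum_\vartheta a_\vartheta\ \mathbb E\prod_vh_v(z-\eta_v),\qquad a_\vartheta=\prod_v\frac1{p_v!}\prod_l\Omega_{J_l}^{-2}>0. \tag{5.4}$$
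The notation is as follows.

- $\vartheta$ is a plane rooted tree with $M\ge n$ nodes, and $p_v$ lines enter the node $v$.
- Exactly $n$ nodes carry the labels $1,\dots,n$. They include the first node and all endnodes.
- $J_l$ is the set of labels in the subtree attached by the line $l$. It is nonempty and proper.
- $h_v$ is $h_1$ for even $p_v$ and $h_0$ for odd $p_v$. The rule is reversed at the first node.
- $\eta_v=\sum\sigma_l/\Omega_{J_l}$, summed over the path from $v$ to the first node. The $\sigma_l$ are independent, with density $\sigma e^{-\sigma}$.

There are at most $8^Mn!$ trees with $M$ nodes, and $a_\vartheta\le\Lambda^{2-2M}$. For $|\operatorname{Im}z|\ge\Lambda^{-1/2}$ we have $|h_0|\le C\Lambda$ and $|h_1|\le C\Lambda e^{-|\operatorname{Im}z|}$. In this region the trees with $M$ nodes contribute at most
$$n!\,\Lambda^2(C/\Lambda)^Me^{-|\operatorname{Im}z|}. \tag{5.5}$$
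The series for the $\mathsf w_J$ converge absolutely in the same way and give a periodic solution. Uniqueness then justifies (5.4) in this region.

*(iii) Truncation.* Let $\tilde G$ be the part of (5.4) in which
$$M\le c_*\Lambda,\qquad \sum_l\sigma_l\le(1+3b)\varrho\Lambda .$$
The small constant $c_*$ is fixed in (iv). In every retained term $|\eta_v|\le(1-b)\varrho$.

By the exponential Chebyshev inequality, the second condition fails with probability at most $C^Me^{-(1+2b)\varrho\Lambda}$. With (5.5), and since $\Lambda$ is large, this gives
$$|G-\tilde G|\le C\,n!\,e^{-(1+2b)\varrho\Lambda}e^{-|\operatorname{Im}z|}\qquad\text{for }|\operatorname{Im}z|\ge\Lambda^{-1/2}. \tag{5.6}$$

On the disc $|z-\varrho|\le b\varrho/2$, the functions $G^\pm$ and $\tilde G$ are holomorphic and bounded by $(Cn)^n$. Apply the two-constants theorem to $G^+-\tilde G$ in the part of the disc below the chord $\operatorname{Im}z=\Lambda^{-1/2}$. Seen from $\varrho+it$, $0\le t\le\Lambda^{-1/2}$, the chord has harmonic measure $1-o(1)$. So $|G^+-\tilde G|\le(Cn)^ne^{-(1+b)\varrho\Lambda}$ at these points. The same holds for $G^-$ on the opposite segment.

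We may therefore replace $G$ by $\tilde G$ in (5.3). Move the contour to $\operatorname{Re}z=-\varrho$, where the integral is at most $Cn!\,e^{-\varrho\Lambda}$. This yields
$$-\frac n{2\pi}e^{\pi\Lambda/2}\Phi^0_{\mathbf n}=\sum_\vartheta a_\vartheta\,\mathbb E\big[\mathbf 1_{\rm retained}\,\mathrm{Res}\big]+\text{negligible}, \tag{5.7}$$
where $\mathrm{Res}$ is the sum of the residues of $e^{\Lambda z}\prod_vh_v(z-\eta_v)$ at the points $\eta_v$.

*(iv) Each term is positive.* Write $h_v=2z^{-2}\tilde h_v$. The function $\log\tilde h_v$ is real on the real axis, and is holomorphic and bounded by $1$ for $|z|\le4\varrho$. Put $\Xi(z)=e^{\Lambda z}\prod_v\tilde h_v(z-\eta_v)$.

Then $2^{-M}\mathrm{Res}$ is the divided difference of $\Xi$ at the real points $\eta_v$, each taken twice. By the mean value theorem for divided differences,
$$\mathrm{Res}=2^M\,\frac{\Xi^{(2M-1)}(\zeta)}{(2M-1)!}\qquad\text{for some }\zeta\in[\min\eta_v,\max\eta_v].$$
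For $|w|\le\varrho$ write
$$\Xi(\zeta+w)=\Xi(\zeta)\,e^{\Lambda'w+M\Theta(w)}.$$
Here $\Lambda'=\Lambda+O(M)$, and $\Theta(w)=O(w^2)$ is real for real $w$.

If $c_*$ is small, the equation $r(\Lambda'+M\Theta'(r))=2M-1$ has a root $r\in[M/2\Lambda,\,4M/\Lambda]$. Cauchy's formula on $|w|=r$ gives
$$\mathrm{Res}=\frac{2^M\,\Xi(\zeta+r)}{2\pi r^{2M-1}}\int_{-\pi}^\pi e^{\gamma(\theta)}d\theta,$$
$$\gamma(\theta)=\Lambda'r(e^{i\theta}-1)+M\big(\Theta(re^{i\theta})-\Theta(r)\big)-i(2M-1)\theta .$$
We have $\gamma(0)=\gamma'(0)=0$, $\gamma''(0)$ real, and $|\gamma'''|\le CM$. Hence $|\operatorname{Im}\gamma|\le CM|\theta|^3$. Also
$$\operatorname{Re}\gamma=\Lambda'r(\cos\theta-1)+O(Mr^2\theta^2),$$
which lies between $-CM\theta^2$ and $-cM\theta^2$ when $c_*$ is small.

The integral is real, and is therefore at least $cM^{-1/2}-CM^{-1}$. Since $M\ge n_0$ and $r<1$,
$$\mathrm{Res}\ge c^Me^{\Lambda\zeta}>0 .$$

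*(v) Conclusion.* In (5.7) keep only one chain of $n$ nodes, and only the event that all $\sigma_l\le1$. This event is retained, has probability at least $4^{-n}$, and gives $|\zeta|\le n/\Lambda$. Also $a_\vartheta\ge(cg/n)^{2n}$.

The main term of (5.7) is thus at least $c^ng^{3n}$, while the error is $O(g^{4n})$. By Cauchy's estimate, the supremum of $|\Phi_\nu^{0,(n)}|$ over $\|f\|\le1$ is at least
$$(c/n)^n|\Phi^0_{\mathbf n}|\ge g^{4n}e^{-\pi\Lambda/2}.\qquad∎$$

## §6. Proof of the conjecture.

We prove Theorem 3. Throughout, $\kappa$ is large in terms of $\omega$, and $g$ is then small. In both families $\|f\|\le C$, with any $\xi<a$ in case (A). This constant can be absorbed into $\mu$ when applying Theorems 1 and 2.

Put $\ell=\log|\mu|^{-1}$. In case (P) define $a=\ell/K$. Let
$$E(\nu)=a|\nu|+\tfrac\pi2|\Omega\cdot\nu| .$$
In case (P) the harmonic $\nu$ is absent at orders below $|\nu|/K$. So in both cases (2.5) gives, for any fixed $\delta'>0$ and all $|\mu'|\le|\mu|$,
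$$|\Phi^0_\nu(\mu')|+|q_\nu(\mu')|\le Ce^{-(1-\delta')E(\nu)}. \tag{6.1}$$

Write $e_j=a|\nu_j|$, $e_j'=\frac\pi2|\Omega\cdot\nu_j|$ and $E_j=e_j+e_j'$. Choose $k$ with $e_k\le e_k'$ and $e_{k+1}>e_{k+1}'$, and put
$$\mathcal E=E_k+E_{k+1}.$$
By (5.1), $\mathcal E$ is of order $\sqrt{a/g}$, so $\ell\ll\mathcal E\ll1/g$. There is also $\beta=\beta(\omega)\in(0,\frac1{24}]$ such that each of $e_k,e_k',e_{k+1},e_{k+1}'$ is at least $6\beta\mathcal E$.

**(1) The correction is small.** We claim that for three nonzero integer vectors, not all parallel,
$$E(\nu)+E(\nu')+E(\nu'')\ge(1+6\beta)\,\mathcal E. \tag{6.2}$$
For $\nu=i\nu_k+j\nu_{k+1}$ we have $E(\nu)\ge|ie_k+je_{k+1}|+|ie_k'-je_{k+1}'|$. Every nonzero vector is therefore of one of two types:
$$\begin{aligned}
i\ne0,\ ij\ge0:&\qquad E(\nu)\ge|i|E_k+|j|(e_{k+1}-e_{k+1}'),\\
j\ne0,\ ij\le0:&\qquad E(\nu)\ge|j|E_{k+1}+|i|(e_k'-e_k).
\end{aligned}$$

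- If both types occur, the sum is at least $\mathcal E+\min(E_k,E_{k+1})$.
- If only the first occurs, some $j$ is nonzero. The sum is at least $3E_k+e_{k+1}-e_{k+1}'\ge\mathcal E+2e_k$.
- If only the second occurs, some $i$ is nonzero. The sum is at least $3E_{k+1}+e_k'-e_k\ge\mathcal E+2e_{k+1}'$.

This proves (6.2).

Let $Z$ be the sum of the last two terms in (2.7). Then
$$\Delta^0-(\det B)^2\Delta=\operatorname{tr}\big(\operatorname{adj}(\Phi^0)''\,Z\big)-\det Z .$$
Expand in Fourier series. The trace consists of terms $(\nu\wedge\nu')(\nu\wedge\nu'')\Phi^0_\nu q_{\nu'}q_{\nu''}$. The determinant consists of terms with two wedge products and four factors $q$. In each nonzero term the momenta are nonzero and not all parallel. With $\delta'$ small, (6.1) and (6.2) give, for every $f$ in the family,
$$|\Delta^0-(\det B)^2\Delta|\le e^{-(1+5\beta)\mathcal E}. \tag{6.3}$$

**(2) One order of $\Delta^0$ is large for some $f$.** We have
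$$\Delta^0=\tfrac12\sum_{\nu,\nu'}(\nu\wedge\nu')^2\,\Phi^0_\nu\Phi^0_{\nu'},\qquad\Phi^0_{-\nu}=\Phi^0_\nu .$$
We show that for some order $n_*\le\mathcal E/\ell$,
$$\sup_f|\mu^{n_*}\Delta^{0,(n_*)}|\ge e^{-(1+\beta)\mathcal E}. \tag{6.4}$$

In case (A) take $n_*=2$ and
$$f=2\cos\varphi\sum_{j=k,k+1}e^{-a|\nu_j|}\cos(\nu_j\cdot\alpha).$$
Since $\int_{-\infty}^\infty e^{i\Lambda t}\cos\varphi^0\,dt=-2\pi\Lambda/\sinh(\pi\Lambda/2)$, we get $|\Phi^{0,(1)}_{\nu_j}|\ge e^{-E_j}$. This gives (6.4).

In case (P) take $n=\lceil|\nu_k|/K\rceil$, $n'=\lceil|\nu_{k+1}|/K\rceil$ and $n_*=n+n'$. Then
$$n_*\ell\le e_k+e_{k+1}+2\ell\le\mathcal E .$$
Both $n$ and $n'$ are of order $(g\ell)^{-1/2}$. Moreover $|\Omega\cdot\nu_j|\ge3\beta n_*\ell$ for $j=k,k+1$, and $\ell\sim\kappa\log(1/g)$. Lemma 2 therefore applies to both vectors.

We use the inequality of Brudnyi and Ganzburg [BG]. For a real polynomial $P$ of degree at most $n$ on a convex body $\mathcal C\subset\mathbb R^m$, and a measurable subset $\mathcal C'$ of positive measure,
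$$\sup_{\mathcal C}|P|\le\big(4m|\mathcal C|/|\mathcal C'|\big)^n\sup_{\mathcal C'}|P|. \tag{6.5}$$
Here $\mathcal C$ is the cube of coefficients, whose dimension is fixed. The suprema of a polynomial of degree $n$ on $\mathcal C$ and on a complex ball agree up to a factor $C^n$. By (6.5), each of the real polynomials $\Phi^{0,(n)}_{\nu_k}$ and $\Phi^{0,(n')}_{\nu_{k+1}}$ exceeds $C^{-n_*}$ times its supremum, in modulus, on two thirds of the cube. Hence for some $f$ in the family,
$$|\Phi^{0,(n)}_{\nu_k}\Phi^{0,(n')}_{\nu_{k+1}}|\ge g^{5n_*}e^{-e_k'-e_{k+1}'}\ge e^{-e_k'-e_{k+1}'-\beta\mathcal E/2}.$$
Four times this product is the whole contribution of the pairs $\{\pm\nu_k,\pm\nu_{k+1}\}$ to $\Delta^{0,(n_*)}$.

Any other independent pair present at this order has $|\nu|+|\nu'|<|\nu_k|+|\nu_{k+1}|+2K$. If one of the two vectors has length below $2K$, its frequency is at least $c/g\gg\mathcal E$. Otherwise (5.2) applies to both. In either case
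$$\tfrac\pi2\big(|\Omega\cdot\nu|+|\Omega\cdot\nu'|\big)\ge e_k'+2e_{k+1}' .$$
Since $C^{n_*}=e^{o(\mathcal E)}$, (2.5) with $\delta$ small bounds the total contribution of these pairs by $e^{-e_k'-e_{k+1}'-5\beta\mathcal E}$. This proves (6.4).

**(3) $\Delta^0$ is large for most $f$.** Truncate the series of $\Delta^0$ at order $\bar n=\lceil3\mathcal E/\ell\rceil$. In case (A), also drop the harmonics of $f$ with $|\nu|>1/g$. This changes $f$ by $O(e^{-a/3g})$ in the norm with $\xi=a/2$.

By Theorem 1 and Cauchy's estimate, the result is a real polynomial $P$, of degree at most $\bar n$ in $m\le Cg^{-2}$ coefficients, with
$$|\Delta^0-P|\le e^{-2\mathcal E}.$$
The cube is star-shaped about $0$. Along each ray, the coefficients of a polynomial of degree $\bar n$ are bounded by $C^{\bar n}$ times its supremum on $[0,1]$. So (6.4) gives $\sup|P|\ge e^{-(1+2\beta)\mathcal E}$. By (6.5),
$$\operatorname{Prob}\big\{|P|\le e^{-(1+4\beta)\mathcal E}\big\}\le4m\,e^{-2\beta\mathcal E/\bar n}\le Cg^{-2}|\mu|^{\beta/2}\le g .$$
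Outside this event $|\Delta^0|\ge\frac12e^{-(1+4\beta)\mathcal E}$. Now (6.3), $\det B=1+O(\mu)$ and $e^{-\beta\mathcal E}=o(|\mu|)$ give (2.8).

Finally, let $\mathcal B_f$ be the set of small $g$ at which (2.8) fails. By Fubini's theorem, $\int_{\mathcal B_f}g^{-3/2}dg$ has finite expectation. For almost every $f$ it is finite, and then $|\mathcal B_f\cap(0,h)|=o(h^{3/2})$. ∎

## §7. Properties of the expansion and related work.

(1) *The radius of convergence has optimal order.* For $f=\cos\varphi-1$ the motion of §3 is $\varphi^0(t\sqrt{1+\mu})$. Hence $\partial_\mu\Phi^0=-4(1+\mu)^{-1/2}$, which is singular at $\varepsilon=-g^2$.

(2) *The root identity has boundary terms.* The gradient property of $\Phi$ is derived in [Ga, (3.8)] from the symmetry of $\mathcal O_\pm$. For $F=e^{i\Lambda t}$ and $G=e^{-i\Lambda t}$, however, (2.3) gives
$$\int_0^\infty(G\,\mathcal O_+F-F\,\mathcal O_+G)\,dt=-\frac{2i\Lambda}{(1+\Lambda^2)^2}.$$
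On the invariant manifolds such terms are harmless: by (4.2) they are constants, and the gradient property holds. The motion $u^0$ leaves those manifolds, and its boundary terms can depend on $\alpha$. This is why $Q^0$ and $\Phi^0$ are treated separately.

(3) *Earlier work on the graphs.* The cancellations in the determinant were established for three time scales in [GGM], and for several slow rotators in [Pr]. Stenlund [St] obtained an asymptotic expansion of the splitting matrix with exponentially small terms, and deduced an upper bound. For the isochronous model, Theorem 1 and (2.6) give a convergent expansion with such terms. It determines $\Delta$ up to a factor $1+O(\mu)$, for every admissible $f$ and in every dimension.

(4) *Earlier work by other methods.* The Hamilton–Jacobi approach of [Sa], [LMS] gives exponential bounds for the true splitting in straightened coordinates. The transport equation behind (4.4) is taken from it. Melnikov dominance and transversality were proved in [DGJS], [DG], [DGG] for special frequencies, assuming lower bounds on infinitely many Fourier coefficients. For Arnold's example, which has finitely many harmonics, the role of high orders was studied formally and numerically in [SV]. These works do not identify the sum of $\Phi^0$.

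(5) *Positivity.* Positivity of Borel transforms was used to show that a splitting constant is nonzero in [GS], and recently in [Gu] for a different problem of Gallavotti, with one fast and one slow frequency. Section 5 uses the same principle, but needs it uniformly in an order $n$ that diverges as $g\to0$.

(6) *What is not proved.* The conjecture does not define "generic", and we have read it in the sense of measure. We do not claim that $\Delta/\Delta^0\to1$ through the exceptional values of $g$. That would force the two determinants to vanish simultaneously, which (2.7) does not guarantee. Statements (2.6) and (6.3) have no exceptional values. We have not treated the anisochronous model, nor the stronger variant suggested in [Ga], in which each Fourier coefficient of $\Phi^0$ is replaced by its lowest nonzero order.

## References.

[BG] Brudnyi, Yu., Ganzburg, M.: *On an extremal problem for polynomials in n variables*, Math. USSR Izvestija **7**, 345–356, 1973.

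[CG] Chierchia, L., Gallavotti, G.: *Drift and diffusion in phase space*, Ann. Inst. H. Poincaré Phys. Théor. **60**, 1–144, 1994; erratum, 1998.

[DG] Delshams, A., Gutiérrez, P.: *Exponentially small splitting for whiskered tori in Hamiltonian systems: continuation of transverse homoclinic orbits*, Discrete Contin. Dyn. Syst. **11**, 757–783, 2004.

[DGG] Delshams, A., Gonchenko, M., Gutiérrez, P.: *Exponentially small splitting of separatrices and transversality associated to whiskered tori with quadratic frequency ratio*, arXiv:1507.07397.

[DGJS] Delshams, A., Gelfreich, V., Jorba, À., Seara, T.M.: *Exponentially small splitting of separatrices under fast quasiperiodic forcing*, Commun. Math. Phys. **189**, 35–71, 1997.

[E] Eliasson, L.H.: *Biasymptotic solutions of perturbed integrable Hamiltonian systems*, Bol. Soc. Brasil. Mat. **25**, 57–76, 1994.

[G3] Gallavotti, G.: *Twistless KAM tori, quasi flat homoclinic intersections, and other cancellations in the perturbation series of certain completely integrable Hamiltonian systems. A review*, Rev. Math. Phys. **6**, 343–411, 1994.

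[Ga] Gallavotti, G.: *Reminiscences on science at IHÉS. A problem on homoclinic theory and a brief review*, Publ. Math. IHÉS **S88**, 99–117, 1998. Numbering follows arXiv:chao-dyn/9804044.

[GGM] Gallavotti, G., Gentile, G., Mastropietro, V.: *Separatrix splitting for systems with three time scales*, Commun. Math. Phys. **202**, 197–236, 1999.

[GS] Gelfreich, V., Sauzin, D.: *Borel summation and splitting of separatrices for the Hénon map*, Ann. Inst. Fourier **51**, 513–567, 2001.

[Gu] Gulkanov, A.: *Asymptotics of separatrix splitting in Gallavotti's problem*, arXiv:2611.40132.

[LMS] Lochak, P., Marco, J.-P., Sauzin, D.: *On the splitting of invariant manifolds in multidimensional near-integrable Hamiltonian systems*, Mem. Amer. Math. Soc. **163**, no. 775, 2003.

[Mo] Moser, J.: *The analytic invariants of an area-preserving mapping near a hyperbolic fixed point*, Commun. Pure Appl. Math. **9**, 673–692, 1956.

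[Pr] Procesi, M.: *Exponentially small splitting and Arnold diffusion for multiple time scale systems*, Rev. Math. Phys. **15**, 339–386, 2003.

[Sa] Sauzin, D.: *A new method for measuring the splitting of invariant manifolds*, Ann. Sci. École Norm. Sup. **34**, 159–221, 2001.

[St] Stenlund, M.: *Asymptotic expansion of the homoclinic splitting matrix for the rapidly, quasiperiodically, forced pendulum*, arXiv:0711.3654.

[SV] Simó, C., Valls, C.: *A formal approximation of the splitting of separatrices in the classical Arnold's example of diffusion with two equal parameters*, Nonlinearity **14**, 1707–1760, 2001.
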